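\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\title[Counting ideals above a monomial ideal]{Counting ideals above a monomial ideal (equal and mixed characteristic)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO$ be the ring of integers of a non-archimedean local field. We show that the numbers of ideals of given colength in the monomial quotients of $\cO[[x]]$ determine $\cO$ up to isomorphism. In particular, Cherednik's conjecture that instanton superpolynomials agree in equal and mixed characteristic fails for every prime and every rank. If $2\neq 0$ in $\cO$, these numbers encode the point counts of all affine schemes of finite type over the finite quotients of $\cO$.
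\end{abstract}

\maketitle

\section{Introduction}
In \cite{Che} Cherednik attached to every Young diagram its instanton superpolynomial, which counts submodules of a free module over a two-dimensional regular local ring. Let $\cO$ be a complete discrete valuation ring with uniformizer $y$, valuation $v$ and finite residue field $\FF_q$. Put $R=\cO[[x]]$ and $\fm=(x,y)$. A partition $\lambda$ defines the monomial ideal
\[
I_\lambda=(y^{\lambda_1},\,xy^{\lambda_2},\,x^2y^{\lambda_3},\ldots)\subset R,
\]
which does not depend on the choice of $y$. For $r\geq 1$ we count $R$-submodules:
\[
N^r_\lambda(\cO,n)=\#\{M:\ I_\lambda R^r\subset M\subset R^r,\ \operatorname{length}(R^r/M)=n\}.
\]
The rank $r$ instanton superpolynomial has a further variable $\mathsf a$, which records the number of generators of $M$. Its value at $\mathsf a=0$ is $\sum_n N^r_\lambda(\cO,n)t^n$.

Classical counts of this kind depend on $\cO$ only through $q$, and are polynomials in $q$. This holds for submodules of a finite $\cO$-module (\cite{Bir}, \cite[Chapter II]{Mac}) and for all ideals of given colength in $R$ (\cite{Lus}). Cherednik's mixed characteristic conjecture \cite[\S1.3]{Che} says that the superpolynomials for $\cO=\ZZ_p$ and $\cO=\FF_p[[y]]$ always coincide. He reports that it was checked for diagrams with three rows, and preliminarily for four rows.

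We prove that no two different rings have the same superpolynomials.

\begin{thm}\label{thm:main}
Fix $r\geq 1$. Let $\cO$ and $\cO'$ be complete discrete valuation rings with finite residue fields. If
\[
N^r_\lambda(\cO,n)=N^r_\lambda(\cO',n)
\]
for all $\lambda$ and $n$, then $\cO\cong\cO'$.
\end{thm}

\begin{cor}
The mixed characteristic conjecture is false for every prime $p$ and every rank $r$.
\end{cor}

Behind this is a universality statement. We give it here for odd $q$ and rank one, and in general as Theorem \ref{thm:tech}.

\begin{thm}\label{thm:univ}
Let $Z$ be an affine scheme of finite type over $\ZZ$ and let $k\geq 1$. There are finitely many partitions $\lambda^{(i)}$, signs $\varepsilon_i$ and integers $n,\alpha,d$ such that for every $\cO$ with $q$ odd
\[
\sum_i\varepsilon_i N^1_{\lambda^{(i)}}(\cO,n)=q^{\alpha}(q-1)^d\,\#Z(\cO/y^k).
\]
\end{thm}

Taking $k=1$ shows that the superpolynomials need not be polynomials in $q$, even for $\cO=\FF_q[[y]]$. So their positivity, conjectured for all diagrams in \cite[\S1.1]{Che}, cannot hold in the sense of having coefficients in $\ZZ_{\geq0}[q]$. Cherednik's main conjecture, which compares the superdual ones with DAHA superpolynomials, is not addressed here.

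We also find how close $I_\lambda$ must be to a power of $\fm$ to guarantee that only $q$ matters. This gives explicit counterexamples.

\begin{thm}\label{thm:explicit}
\begin{enumerate}
\item If $\fm^{d+1}\subset I_\lambda\subset\fm^d$ for some $d$, then $N^1_\lambda(\cO,n)$ depends on $\cO$ only through $q$.
\item Let $p\geq 7$ be a prime and $\lambda=(p,p,p,p-1,p-2,\ldots,3)$, so that $I_\lambda=(x^p,y^p)+\fm^{p+2}$. Then
\[
N^1_\lambda(\FF_p[[y]],3p)-N^1_\lambda(\ZZ_p,3p)=(p-1)p^{3p-9}.
\]
\end{enumerate}
\end{thm}

The form of Theorem \ref{thm:univ} follows the theorem of Belkale and Brosnan on graph hypersurfaces (\cite{BB}), which rests on Mn\"ev's universality (\cite{Mne}). We encode equations directly, writing a polynomial as a sum over paths as in \cite{Val}. Linear dependence of monomials modulo a binary form was described through symmetric polynomials by Silversmith (\cite{Sil}), and Section \ref{sec:corners} uses a simple analogue over $\cO$. Proposition \ref{prop:lifts} is a counting version, valid in mixed characteristic, of Iarrobino's theorem that the ideals with a given initial ideal form an affine space (\cite{Iar}). Its proof adapts the usual deformation argument in codimension two (\cite{Sch}). The last step in the proof of Theorem \ref{thm:main} is an argument of Lov\'asz (\cite{Lov}).

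\section{Corners and recurrences}\label{sec:corners}
Our first task is to see how $N^r_\lambda$ changes when one corner is removed from $\lambda$. Let $S=\FF_q[X,Y]$ be the graded ring of $R$ for the $\fm$-adic filtration, where $X,Y$ are the classes of $x,y$. For an ideal $I\subset R$ let $\init(I)\subset S$ be the ideal whose part of degree $d$ is the image of $I\cap\fm^d$. The ideals $I$ and $\init(I)$ have the same colength.

\begin{lem}\label{lem:corner}
Suppose an ideal $I$ contains $\fm^{i+j+1}$ and the monomials $x^{i-s}y^{j+s}$ for $1\leq s\leq i$, but does not contain $x^iy^j$. Then its colength is at least $(i+1)(j+1)$. In the case of equality, $\init(I)$ contains $Y^{j+1}$ and a form of degree $i+1$ with coefficient $1$ at $X^{i+1}$.
\end{lem}
\begin{proof}
Let the leading monomial of a form be the one with the highest power of $X$. The colength of $I$ is the number of monomials which are not leading monomials of forms in $\init(I)$. Suppose the initial form of $g\in I$ has leading monomial $X^aY^b$ with $a\leq i$, $b\leq j$. Modulo $\fm^{i+j+1}$ and the monomials $x^{i-s}y^{j+s}$, the element $x^{i-a}y^{j-b}g$ is a unit multiple of $x^iy^j$. This gives $x^iy^j\in I$, a contradiction. So no divisor of $X^iY^j$ is a leading monomial, which proves the bound. In the case of equality all other monomials are leading monomials, in particular $X^{i+1}$ and $Y^{j+1}$.
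\end{proof}

For a tuple $a=(a_1,\ldots,a_C)$ in any commutative ring define $h_m(a)$ by
\[
\sum_{m\geq0}h_m(a)z^m=\frac{1}{1-a_1z-\cdots-a_Cz^C}.
\]
For a sequence $\gamma=(\gamma_1,\gamma_2,\ldots)$ of non-negative integers, almost all zero, put
\[
V_C(\gamma)=\vol\{a\in\cO^C:\ v(h_m(a))\geq\gamma_m\text{ for all }m\geq1\},
\]
where $\vol$ is the Haar measure of total mass $1$.

Fix $L\geq C\geq1$. To $a\in\cO^C$ we attach the ideal
\[
I(a)=(f_a,\,y^L),\qquad f_a=x^C-\sum_{s=1}^Ca_sy^sx^{C-s}.
\]
By Weierstrass division, $R/I(a)$ is free over $\cO/y^L$ with basis $1,x,\ldots,x^{C-1}$. Hence $I(a)$ has colength $CL$ and does not contain $x^{C-1}y^{L-1}$. Moreover,
\begin{equation}\label{eq:fibres}
I(a)=I(a')\iff a_s\equiv a'_s\pmod{y^{L-s}}\quad\text{for all }s.
\end{equation}
Let $\ell:R/I(a)\to\cO/y^L$ be the coefficient of $x^{C-1}$. Induction on $m$, using the relation $f_a=0$, gives
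\[
\ell(x^{C-1+m})=y^mh_m(a)\qquad(m\geq0).
\]
The pairing $\ell(gg')$ is perfect, since its matrix has ones on the antidiagonal and zeros above it. So an ideal of $R$ lies in $I(a)$ if and only if $\ell$ vanishes on it. The image of $I_\lambda$ in $R/I(a)$ is spanned over $\cO$ by the monomials $x^{i-1}y^{\lambda_i}$. Therefore
\begin{equation}\label{eq:contain}
I_\lambda\subset I(a)\iff v(h_m(a))\geq L-m-\lambda_{C+m}\quad\text{for all }m\geq0.
\end{equation}

\begin{defn}
A \emph{profile} is a sequence $\kappa=(\kappa_1,\kappa_2,\ldots)$ of non-negative integers, almost all zero, such that $\kappa_{m+1}\geq\kappa_m-1$ for all $m$. Suppose $L\geq C$, and $L\geq m+\kappa_m$ whenever $\kappa_m>0$. The \emph{partitions attached to} $(C,L,\kappa)$ are
\[
\lambda=(\underbrace{L,\ldots,L}_{C},\,L-1-\kappa_1,\,L-2-\kappa_2,\,\ldots,\,1-\kappa_{L-1})
\]
and the partition $\lambda^-$ obtained from it by lowering the $C$-th part to $L-1$.
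\end{defn}

The inequalities ensure that the parts are non-negative and weakly decreasing. Put
\[
P_{r,n}(q)=q^{(n-1)(r-1)}\,\frac{q^r-1}{q-1}.
\]

\begin{prop}\label{prop:volume}
Let $\lambda,\lambda^-$ be attached to $(C,L,\kappa)$ and let $n=CL$. Then
\[
N^r_\lambda(\cO,n)-N^r_{\lambda^-}(\cO,n)=P_{r,n}(q)\,q^{n-\binom{C+1}{2}}\,V_C(\kappa).
\]
\end{prop}
\begin{proof}
We have $I_{\lambda^-}=I_\lambda+(x^{C-1}y^{L-1})$. So the left hand side counts those $M$ for which $E=R^r/M$ has length $n$, is killed by $I_\lambda$, and contains an element $w$ with $x^{C-1}y^{L-1}w\neq0$.

Let $I$ be the annihilator of such a $w$. Since $I_\lambda$ contains $y^L$ and $\fm^{C+L-1}$, Lemma \ref{lem:corner} applies to $I$ with $(i,j)=(C-1,L-1)$. Thus $Rw$ has length at least $n$, so $E=Rw\cong R/I$ and we are in the case of equality. It follows that $I$ contains an element of $\fm^C$ whose reduction modulo $y$ has order exactly $C$ in $x$. By Weierstrass preparation this element is a unit times a monic polynomial of degree $C$. The polynomial lies in $\fm^C$, so it equals $f_a$ for some $a\in\cO^C$. Hence $I\supset I(a)$, and the colengths force $I=I(a)$.

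Conversely, if $I_\lambda\subset I(a)$, then every $M$ with $R^r/M\cong R/I(a)$ is counted. The number of such $M$ is the number of surjections $R^r\to R/I(a)$ divided by the number of units of $R/I(a)$, that is,
\[
\frac{q^{nr}-q^{(n-1)r}}{q^n-q^{n-1}}=P_{r,n}(q).
\]
By \eqref{eq:contain}, the tuples $a$ with $I_\lambda\subset I(a)$ form a set of volume $V_C(\kappa)$. By \eqref{eq:fibres}, each ideal accounts for the volume $q^{-n+\binom{C+1}{2}}$.
\end{proof}

\begin{example}
Take $C=2$, $L=5$, $\kappa_4=1$ and all other $\kappa_m=0$. Here $h_4=a_1^4+3a_1^2a_2+a_2^2$, so
\[
N^1_{(5,5,4,3,2)}(\cO,10)-N^1_{(5,4,4,3,2)}(\cO,10)=
\begin{cases}
q^5(2q-1)&q\equiv\pm1\pmod5,\\
q^5&q\equiv\pm2\pmod5.
\end{cases}
\]
These two counts cannot both be polynomials in $q$.
\end{example}

\begin{example}
Take $C=3$, $L=7$, $\kappa_6=1$ and all other $\kappa_m=0$, so that $\lambda=(7,7,7,6,5,4,3,2)$. We have
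\[
h_6=a_1^6+5a_1^4a_2+6a_1^2a_2^2+a_2^3+4a_1^3a_3+6a_1a_2a_3+a_3^2.
\]
For $a_1=1$ the substitution $s=-1-a_2$, $w=a_3+3a_2+2$ turns $h_6=0$ into the elliptic curve $\mathcal E: w^2=s^3+6s^2+2s$. For $a_1=0$ there are $q$ solutions. So for $q$ prime to $14$
\[
N^1_\lambda(\cO,21)-N^1_{\lambda^-}(\cO,21)=q^{12}\bigl(1+(q-1)\,\#\mathcal E(\FF_q)\bigr).
\]
\end{example}

In these examples only the residue field appears, because $\kappa_m\leq1$. Larger values of $\kappa_m$ will detect the ring $\cO$ itself.

\section{Initial ideals}
For a homogeneous ideal $J\subset S$ denote by $\Hom_S(J,S/J)_s$ the space of homomorphisms which raise the degree by $s$.

\begin{prop}\label{prop:lifts}
Let $J\subset S$ be a homogeneous ideal of finite colength. The number of ideals $I\subset R$ with $\init(I)=J$ equals
\[
\prod_{s\geq1}\#\Hom_S(J,S/J)_s.
\]
\end{prop}
\begin{proof}
We may assume $J\neq S$. For a matrix $A$ with one more row than columns let $\delta(A)$ be the row of its signed maximal minors, so that $\delta(A)A=0$. The Hilbert--Burch theorem (\cite[Theorem 20.15]{Eis}) provides a graded resolution
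\[
0\to\bigoplus_jS(-\beta_j)\xrightarrow{\ \bar A\ }\bigoplus_iS(-\alpha_i)\xrightarrow{\ \bar f\ }J\to0,\qquad\bar f=\delta(\bar A).
\]
Put $\fm^d=R$ for $d\leq0$. A \emph{lift} of an element of $S_d$, for any $d\in\ZZ$, is an element of $\fm^d$ with the given class modulo $\fm^{d+1}$. Matrices are lifted entry by entry, and $\bar A_{ij}$ has degree $\beta_j-\alpha_i$.

We first show that the ideals to be counted are exactly the ideals $(\delta(A))$, where $A$ is a lift of $\bar A$. Given such an $A$, the row $f=\delta(A)$ lifts $\bar f$. We claim that $I=(f)$ satisfies
\begin{equation}\label{eq:standard}
I\cap\fm^d=\sum_i\fm^{d-\alpha_i}f_i\qquad(d\geq0).
\end{equation}
Indeed, let $g=\sum r_if_i\in\fm^d$ with $r_i\in\fm^{d'-\alpha_i}$ and $d'<d$. The classes of the $r_i$ form a relation among the $\bar f_i$, so they form a column $\bar A\bar b$. Subtracting $Ab$, where $b$ lifts $\bar b$, leaves $g$ unchanged and raises $d'$. This proves \eqref{eq:standard}, and hence $\init(I)=J$.

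Conversely, let $\init(I)=J$ and choose lifts $f_i\in I$ of the $\bar f_i$. Successive approximation gives \eqref{eq:standard}. For any lift $A$ of $\bar A$, the $j$-th entry of $fA$ lies in $I\cap\fm^{\beta_j+1}$. So by \eqref{eq:standard} we can change the lift to achieve $fA=0$. Then $f$ and $\delta(A)$ are proportional over the fraction field. The entries of each row generate an ideal of finite colength, so they have no common factor. Since $R$ is factorial, the rows differ by a unit, and $I=(\delta(A))$.

For two ideals with initial ideal $J$ and $s\geq1$ write $I\sim_sI'$ if
\[
(I\cap\fm^d)+\fm^{d+s}=(I'\cap\fm^d)+\fm^{d+s}\qquad\text{for all }d\geq0.
\]
There is a single class for $\sim_1$. For large $s$ all our ideals contain $\fm^s$, and then $\sim_s$ is equality. It remains to show that the class of $I$ for $\sim_s$ splits into exactly $\#\Hom_S(J,S/J)_s$ classes for $\sim_{s+1}$.

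Let $I'\sim_sI$. Given $\bar g\in J_d$, choose a lift $g\in I$ and an element $g'\in I'$ with $g'-g\in\fm^{d+s}$. Let $\phi_{I'}(\bar g)$ be the class of $g'-g$ in $(S/J)_{d+s}$. It does not depend on $g'$, because $\init(I')=J$. It does not depend on $g$, because every element of $I\cap\fm^{d+1}$ is congruent to an element of $I'$ modulo $\fm^{d+s+1}$. Thus $\phi_{I'}\in\Hom_S(J,S/J)_s$. If also $I''\sim_sI$, then $\phi_{I'}=\phi_{I''}$ says that $g''\in I''$ can always be chosen congruent to $g'$ modulo $\fm^{d+s+1}$. This is the relation $I'\sim_{s+1}I''$.

Finally we show that every $\phi\in\Hom_S(J,S/J)_s$ occurs. Choose forms $\bar g_i$ of degree $\alpha_i+s$ representing $\phi(\bar f_i)$. The entries of $\bar g\bar A$ lie in $J$, so $\bar g\bar A=-\bar f\bar B$ for a matrix $\bar B$ with entries of degrees $\beta_j-\alpha_i+s$. Let $\bar g'$ be the derivative of $\delta$ at $\bar A$ in the direction $\bar B$. Differentiating $\delta(A)A=0$ gives $\bar g'\bar A=-\bar f\bar B$. Hence $(\bar g-\bar g')\bar A=0$, and as above $\bar g-\bar g'\in S\bar f$. So $\bar g'_i$ also represents $\phi(\bar f_i)$.

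Write $I=(\delta(A))$, take a lift $B$ of $\bar B$ and put $I'=(\delta(A+B))$. The matrix $A+B$ is again a lift of $\bar A$, and $\delta(A+B)-\delta(A)$ is a lift of $\bar g'$. By \eqref{eq:standard} we get $I'\sim_sI$ and $\phi_{I'}=\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
In (1), Nakayama's lemma shows that $I\supset I_\lambda$ if and only if $\init(I)$ contains $S_{d+1}$ and $\init(I_\lambda)_d$. So the claim follows by summing Proposition \ref{prop:lifts} over the possible initial ideals.

In (2) we have $q=p$. By (1), the two rings have equally many ideals of colength $3p$ containing $I_\lambda+\fm^{p+1}$. Let $I\supset I_\lambda$ be one of the remaining ideals of colength $3p$. Choose $x^iy^j\notin I$ with $i+j=p+1$ and $i$ minimal. Then $i,j\geq2$, and Lemma \ref{lem:corner} gives $(i+1)(j+1)\leq3p$. Thus $j=2$ or $i=2$.

If $j=2$, the lemma gives $\init(I)=(X^p,Y^3)$. So $I=(x^p,f)$ with $f\in y^3+\fm^4$. Conversely, each such ideal has initial ideal $(X^p,Y^3)$, by the first part of the previous proof. It therefore contains $\fm^{p+2}$. It also contains $y^p$, because $y^6\equiv(f-y^3)^2$ modulo $f$ and $(f-y^3)^2\in\fm^8$. The elements $f$ giving the same $I$ form a coset of $I\cap\fm^4$, which has index $p^{3p-9}$ in $\fm^4$. So this case contributes $p^{3p-9}$ for both rings.

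The ideals with $i=2$ are counted by Proposition \ref{prop:volume} for $C=3$, $L=p$, $\kappa_{p-2}=2$, $\kappa_{p-1}=1$ and all other $\kappa_m=0$. Their number is
\[
p^{3p-6}\vol\{a\in\cO^3:\ y^2\mid h_{p-2}(a),\ \ y\mid h_{p-1}(a)\}.
\]
Put $Q=1-a_1z-a_2z^2-a_3z^3$. Modulo $y$ the conditions imply
\[
Q\cdot\sum_{m\leq p-3}h_mz^m=1-h_pz^p=(1-bz)^p\qquad\text{for some }b\in\FF_p.
\]
Comparing degrees we find $Q\equiv(1-bz)^3$.

Now fix $b\in\{0,\ldots,p-1\}$ and write $Q=(1-bz)^3-y\sum_{s=1}^3c_sz^s$. Then $h_{p-1}\equiv\binom{p+1}{2}b^{p-1}\equiv0$ modulo $y$. Expanding $1/Q$ to first order in $y$ gives
\[
h_{p-2}\equiv\binom p2b^{p-2}+y\sum_{s=1}^3c_s\binom{p+3-s}{5}b^{p-2-s}\equiv\binom p2b^{p-2}\pmod{y^2},
\]
since the binomial coefficients in the sum are divisible by $p$ when $p\geq7$. In $\FF_p[[y]]$ this vanishes for all $b$. In $\ZZ_p$ it is divisible by $y^2$ only for $b=0$. Each value of $b$ accounts for the volume $p^{-3}$, so the difference is $(p-1)p^{3p-9}$.
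\end{proof}

\section{Zeros of the recurrence}
\subsection{Stretching}
A profile can decrease only by one at each step, so Proposition \ref{prop:volume} does not give $V_c(\gamma)$ for every $\gamma$. We remove this restriction by spreading the sequence out.

Let $k\geq1$ and $D\geq c$. Suppose $0\leq\gamma_\mu\leq k$ for all $\mu$, and $\gamma_\mu=0$ for $\mu\geq D$. Define $\kappa$ by
\begin{equation}\label{eq:stretch}
\kappa_{k\mu}=\gamma_\mu,\qquad\kappa_{k\mu-s}=s\qquad(1\leq\mu\leq D,\ 1\leq s<k),
\end{equation}
and $\kappa_m=0$ for $m>kD$. Then $\kappa$ is a profile, and $m+\kappa_m\leq kD$ whenever $\kappa_m>0$.

\begin{prop}\label{prop:stretch}
We have $V_{kc}(\kappa)=q^{-c\binom k2}\,V_c(\gamma)$.
\end{prop}
\begin{proof}
Let $\cA\subset\cO[[z]]$ consist of the series $\sum b_mz^m$ with $v(b_{k\mu-s})\geq s$ for all $\mu\geq1$ and $1\leq s<k$. This is a $z$-adically closed subring, so it contains the inverse of each of its elements with constant term $1$. The map
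\[
\rho:\cA\to(\cO/y^k)[[z]],\qquad\sum b_mz^m\mapsto\sum b_{k\mu}z^\mu,
\]
is a ring homomorphism. Indeed, a product $b_{k\mu-s}b'_{k\mu'-s'}$ with $s+s'=k$ is divisible by $y^k$.

For $a\in\cO^{kc}$ put $Q=1-\sum a_mz^m$ and $H=1/Q$. Suppose $v(h_m)\geq\kappa_m$ for all $m$ not divisible by $k$. Then the truncation $H'$ of $H$ at degree $kc$ lies in $\cA$. Since $Q$ is the truncation of $1/H'$, we get $Q\in\cA$. Conversely, $Q\in\cA$ implies $H\in\cA$, and hence all these inequalities.

The condition $Q\in\cA$ involves only the $a_m$ with $k\nmid m$, and has volume $q^{-c\binom k2}$. When it holds we have $\rho(H)=1/\rho(Q)$, that is,
\[
h_{k\mu}(a)\equiv h_\mu(a_k,a_{2k},\ldots,a_{ck})\pmod{y^k}.
\]
As $\gamma_\mu\leq k$, the remaining inequalities cut out a set of volume $V_c(\gamma)$ in the other coordinates.
\end{proof}

\subsection{Encoding equations}
Next we express an arbitrary system of equations through the vanishing of some of the $h_m$.

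\begin{prop}\label{prop:encode}
Let $Z$ be an affine scheme of finite type over $\ZZ$. There are an integer $c$, sets $U\subset W\subset\{1,\ldots,c\}$ and $T\subset\{c+1,\ldots,2c\}$, and quadratic forms $G_m\in\ZZ[a_w:w\in W]$ for $m\in T$, such that the following holds for every commutative ring $B$.
\begin{enumerate}
\item A tuple $a\in B^c$ satisfies $h_m(a)=0$ for all $m\in\{1,\ldots,c\}\setminus W$ if and only if $a_m=0$ for all these $m$. In this case $h_m(a)=a_m$ for $m\in W$, and $h_m(a)=2G_m(a)$ for $m\in T$.
\item The set of $a\in B^W$ with $a_m\in B^\times$ for $m\in U$ and $G_m(a)=0$ for $m\in T$ is in bijection with $Z(B)\times(B^\times)^U$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose equations for $Z$. Add a coordinate $u$ with the equation $u+1=0$, and replace each negative coefficient $-j$ by $ju$. After homogenizing, $Z$ becomes the part $u_0\neq0$ of the zero scheme of nonzero forms $F_1,\ldots,F_l$ in variables $u_0,\ldots,u_b$. Each $F_j$ is a sum of at most $g$ monomials with coefficient $1$, for some $g\geq1$, where repetitions are allowed.

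We first construct the sets inside the lattice $\Lambda$ with basis
\[
\theta,\qquad\epsilon_0,\ldots,\epsilon_b,\qquad\eta_\mu\ \ (\mu\in\ZZ/2g),\qquad\beta_1,\ldots,\beta_l.
\]
Call the vectors $\theta\pm\epsilon_i$ and $\theta+\eta_\mu$ \emph{steps}. To the $\nu$-th monomial $u_{i_1}\cdots u_{i_t}$ of $F_j$, where $1\leq\nu\leq g$, attach the path starting at $0$ with the steps
\[
\theta+\eta_{2\nu};\quad\theta+\epsilon_{i_1},\ \theta-\epsilon_{i_1},\ \ldots,\ \theta+\epsilon_{i_t},\ \theta-\epsilon_{i_t};\quad\theta+\eta_{2\nu+1},\ \ldots,\ \theta+\eta_{2\nu+2g-1}.
\]
All the paths of $F_j$ have the same length and the same endpoint $\omega_j$. Let $\Pi_j$ be the set of their vertices.

The $\eta$-coordinates of an interior vertex of the $\nu$-th path form the indicator function of a non-empty proper cyclic interval starting at $2\nu$. So different paths of $F_j$ have no interior vertex in common. Suppose $\sigma,\tau\in\Pi_j$ are interior vertices and $\tau-\sigma$ is a step. The interval of $\tau$ is that of $\sigma$ with at most one element added. So if the latter starts at $2\nu$, the former starts at $2\nu$ or $2\nu-1$. By parity, $\sigma$ and $\tau$ lie on the same path. Every step raises the $\theta$-coordinate by one, so we conclude:
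\begin{equation}\label{eq:paths}
\begin{gathered}
\text{for $\sigma,\tau\in\Pi_j$, the difference $\tau-\sigma$ is a step if and only if}\\
\text{$\tau$ directly follows $\sigma$ on one of the paths of $F_j$.}
\end{gathered}
\end{equation}

Define
\begin{align*}
W&=\{0\}\cup\{\text{steps}\}\cup\bigcup_j\bigl(\beta_j+(\Pi_j\setminus\{\omega_j\})\bigr),\\
T&=\bigcup_j\bigl(\beta_j+(\Pi_j\setminus\{0\})\bigr).
\end{align*}
Let $U$ consist of $0$, the $\beta_j$, and all steps except $\theta-\epsilon_1,\ldots,\theta-\epsilon_b$. Take a variable $a_w$ for each $w\in W$ and put $A=\sum a_wz^w$ in the group ring of $\Lambda$.

If two elements of $W$ add up to $\beta_j+\tau\in T$, then one of them is $0$ or a step, and the other lies in $\beta_j+\Pi_j$. So by \eqref{eq:paths} the coefficient of $z^{\beta_j+\tau}$ in $A^2$ equals $2G_{\beta_j+\tau}$, where
\[
G_{\beta_j+\tau}=a_0\,a_{\beta_j+\tau}+a_{\tau-\sigma}\,a_{\beta_j+\sigma}
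\]
for an interior vertex $\tau$ with predecessor $\sigma$, and
\[
G_{\beta_j+\omega_j}=\sum_\sigma a_{\omega_j-\sigma}\,a_{\beta_j+\sigma}.
\]
The last sum is over the predecessors of $\omega_j$, one on each path.

Suppose the $a_w$ with $w\in U$ are units. The equations at the interior vertices say precisely that
\[
a_{\beta_j+\tau}=a_{\beta_j}\prod_w(-a_w/a_0),
\]
where $w$ runs over the steps leading from $0$ to $\tau$. After this substitution $G_{\beta_j+\omega_j}$ becomes a unit times $F_j(u_0,\ldots,u_b)$, evaluated at
\[
u_i=a_{\theta+\epsilon_i}\,a_{\theta-\epsilon_i}.
\]
Here $u_0$ is a unit, and the remaining variables $a_{\theta-\epsilon_i}$, $i\geq1$, can be traded for $u_i/u_0$. This proves (2).

To pass from $\Lambda$ to the integers, choose a linear form $\varphi:\Lambda\to\ZZ$ which is injective on the finite set $W+W$. This set contains $W$ and $T$. Relabel $w\in W$ as $K+\varphi(w)$ and $\tau\in T$ as $2K+\varphi(\tau)$. This preserves the ways of writing an element of $T$ as a sum of two elements of $W$. Let $c$ be the largest label in $W$. For $K$ large we have $W\subset(2c/3,c]$, and hence $T\subset(c,2c]$.

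If $A=\sum_{m=1}^ca_mz^m$ is supported on $W$, then $A^2$ has order greater than $c$ and
\[
(1-A)^{-1}\equiv1+A+A^2\pmod{z^{2c+1}}.
\]
This gives the values of $h_m$ claimed in (1). Conversely, suppose $H=\sum_{m=1}^ch_mz^m$ is supported on $W$. Then $1-A\equiv(1+H)^{-1}\equiv1-H$ modulo $z^{c+1}$, so $A=H$.
\end{proof}

\section{Point counts and the main result}
We now put the three constructions together. The factor $2$ in Proposition \ref{prop:encode} causes a shift, so we set
\[
e=v(2)\in\{0,1,2,\ldots\}\cup\{\infty\}.
\]

\begin{thm}\label{thm:tech}
Let $Z$ be an affine scheme of finite type over $\ZZ$ and let $k\geq1$. There are finitely many partitions $\lambda^{(i)}$, signs $\varepsilon_i$ and integers $n,\alpha,\beta,d$, depending only on $Z$ and $k$, such that for all $\cO$ and $r$ the sum
\[
\Sigma=\sum_i\varepsilon_iN^r_{\lambda^{(i)}}(\cO,n)
\]
has the following properties.
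\begin{enumerate}
\item If $e<k$, then $\Sigma=P_{r,n}(q)\,q^{\alpha+\beta e}(q-1)^d\,\#Z(\cO/y^{k-e})$.
\item If $e\geq k$, then $\Sigma>0$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $c,U,W,T$ from Proposition \ref{prop:encode}. For a subset $U'\subset U$ define
\[
\gamma_m(U')=
\begin{cases}
k&\text{if }m\in T\text{ or }m\in\{1,\ldots,c\}\setminus W,\\
1&\text{if }m\in U',\\
0&\text{otherwise.}
\end{cases}
\]
Let $\kappa(U')$ be the profile \eqref{eq:stretch} with $D=2c+1$. Put $C=kc$, $L=kD$ and $n=CL$. Let $\lambda(U')$ and $\lambda^-(U')$ be the partitions attached to $(C,L,\kappa(U'))$, and set
\[
\Sigma=\sum_{U'\subset U}(-1)^{|U'|}\Bigl(N^r_{\lambda(U')}(\cO,n)-N^r_{\lambda^-(U')}(\cO,n)\Bigr).
\]
Propositions \ref{prop:volume} and \ref{prop:stretch} give
\[
\Sigma=P_{r,n}(q)\,q^{n-\binom{C+1}{2}-c\binom k2}\sum_{U'\subset U}(-1)^{|U'|}\,V_c(\gamma(U')).
\]
By inclusion and exclusion, the last sum is the volume of the set of $a\in\cO^c$ such that $v(h_m(a))\geq\gamma_m(\varnothing)$ for all $m$ and $h_m(a)$ is a unit for $m\in U$. Apply Proposition \ref{prop:encode}(1) with $B=\cO/y^k$. It shows that this set is given by
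\[
y^k\mid a_m\ \ (m\notin W),\qquad a_m\in\cO^\times\ \ (m\in U),\qquad y^k\mid2G_m(a)\ \ (m\in T).
\]

If $e\geq k$, the last conditions hold automatically and the volume is positive. If $e<k$, they say that $G_m(a)=0$ in $\cO/y^{k-e}$. By Proposition \ref{prop:encode}(2) the volume is then
\[
q^{-k(c-|W|)}\,q^{-(k-e)|W|}\,\bigl(q^{k-e-1}(q-1)\bigr)^{|U|}\,\#Z(\cO/y^{k-e}),
\]
which has the required form.
\end{proof}

Theorem \ref{thm:univ} is the case $r=1$, $e=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:volume} with $C=1$, $L=2$, $\kappa=0$ reads
\[
N^r_{(2,1)}(\cO,2)-N^r_{(1,1)}(\cO,2)=q\,P_{r,2}(q).
\]
The right hand side is strictly increasing in $q$, so $\cO$ and $\cO'$ have the same $q$. For $Z=\varnothing$ the sum in Theorem \ref{thm:tech} vanishes exactly when $k>e$, so they also have the same $e$. If $e=\infty$, both rings have characteristic $2$ and are isomorphic to $\FF_q[[y]]$.

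Suppose $e$ is finite. Let $B_j$ and $B'_j$ be the quotients of $\cO$ and $\cO'$ of length $j\geq1$. Applying Theorem \ref{thm:tech} with $k=j+e$ and $Z=\operatorname{Spec}A$, we find
\[
\#\Hom(A,B_j)=\#\Hom(A,B'_j)
\]
for every finite commutative ring $A$. A homomorphism from $A$ is an injective homomorphism from a unique quotient of $A$. So induction on $\#A$ shows that $A$ has equally many embeddings into $B_j$ and into $B'_j$. In particular $B_j$ embeds into $B'_j$. Both rings have $q^j$ elements, so they are isomorphic.

An isomorphism $B_{j+1}\to B'_{j+1}$ induces one $B_j\to B'_j$. Thus the sets of isomorphisms form an inverse system of non-empty finite sets. Its limit is non-empty, and any element of the limit is an isomorphism $\cO\to\cO'$.
\end{proof}

\end{document}
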